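# The Wholeness Axioms and Exacting Cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** If there is a transitive model of the Wholeness Axiom WA₀ whose embedding can be iterated ω times, then there is a transitive model of ZFC with an exacting cardinal λ such that λ⁺ is extendible in HOD$_x$ for every $x\subseteq\lambda$. This answers in ZFC a question of Lücke and Poveda, who obtained the configuration in ZF from an I₂ embedding. In the same model, every level of HOD between λ and λ⁺ embeds nontrivially into itself.

The exacting cardinals of Aguilera, Bagaria and Lücke [ABL] slip past the Kunen inconsistency [Kun71] by giving up part of the domain of the embedding. A cardinal λ is *exacting* if for all $\alpha<\lambda<\zeta$ there are $X\prec V_\zeta$ with $V_\lambda\cup\{\lambda\}\subseteq X$ and an elementary $k:X\to V_\zeta$ such that

1. $k(\lambda)=\lambda$,
2. $k\restriction\alpha$ is the identity, and
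3. $k\restriction\lambda$ is not the identity.

It is *ultraexacting* if one can also have $k\restriction V_\lambda\in X$. Both notions pull HOD away from $V$. An exacting cardinal has cofinality ω but is regular in HOD, and the successor of an ultraexacting cardinal is measurable in HOD [ABL]. In strength the two are far apart. Aguilera, Bagaria, Goldberg and Lücke [ABGL] showed that ultraexacting cardinals are equiconsistent with I₀, while an I₂ embedding already gives a model with an exacting cardinal. That model is a Prikry extension, so it preserves λ⁺.

Lücke and Poveda [LP26] ask whether an exacting λ with λ⁺ measurable in HOD can be had from less than I₀, and whether λ⁺ can be larger still in HOD. They answer both questions for models without the Axiom of Choice.

**Theorem.** (Lücke and Poveda) *If there is an I₂ embedding, then there is a transitive model of ZF with an exacting cardinal λ such that λ⁺ is extendible in* HOD$_x$ *for every* $x\subseteq\lambda$.

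ZFC models in which the successor of a singular cardinal is large in HOD were constructed in [CFMRS18] and [GM18]. So far as I know, for the successor of an exacting cardinal nothing weaker than I₀ has been shown to suffice in ZFC, even for measurability.

My starting point is Hamkins's proof [Ham01] that Corazza's Wholeness Axiom WA₀ [Cor00] is consistent with V=HOD. He works outside the model, choosing generics one block at a time below master conditions, and keeps only the union of the resulting elementary chain. The embedding is never a member of any model in sight. It is enough that its pieces are. I use his construction to prepare the ground model, and I keep the embedding outside for the rest of the argument.

Call $(W,j)$ a *Wholeness model* if $W$ is a transitive set model of ZFC and $j:W\to W$ is a nontrivial elementary embedding which is amenable, meaning that $j\restriction a\in W$ for all $a\in W$. These are the transitive models of WA₀. Write $W_\alpha$ for $V_\alpha^W$, and let $\kappa_0=\mathrm{cp}(j)$ and $\kappa_{n+1}=j(\kappa_n)$. The $\kappa_n$ are cofinal in the ordinals of $W$, each $W_{\kappa_n}$ is elementary in $W$, and $\kappa_0$ is extendible in $W$; see [Ham01].

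Amenability allows us to define the iterates
$$j_0=j,\qquad j_{n+1}=\bigcup_m j(j_n\restriction W_{\kappa_m}).$$
By induction, $j_n$ is an amenable elementary embedding of $W$ into itself with critical point $\kappa_n$. It sends $\kappa_m$ to $\kappa_{m+1}$ for $m\geq n$, and
$$j_{n+1}\circ j=j\circ j_n.\tag{1}$$
Say that $(W,j)$ is *iterable* if the direct limit of $W\xrightarrow{j_0}W\xrightarrow{j_1}W\xrightarrow{j_2}\cdots$ is well-founded. If $j$ is an I₂ embedding at λ, then $(V_\lambda,j\restriction V_\lambda)$ is an iterable Wholeness model [AD19]. The existence of an iterable Wholeness model is a much weaker assumption than I₂, since it is witnessed by countable objects and so holds already in $V_{\mathrm{cp}(j)}$.

**Main Theorem.** *If there is an iterable Wholeness model, then there is a transitive model of ZFC with an exacting cardinal λ such that λ⁺ is extendible in* HOD$_x$ *for every* $x\subseteq\lambda$.

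**Proof:** I will prepare the model, pass to its ω-th iterate $M$, and then build an extension of $M$ whose subsets of λ come from a long chain of supercompact Prikry extensions. Unions of such chains go back to the choiceless models of Apter [Apt85] and Kafkoulis [Kaf94]. The use of Prikry sequences over an iterate to obtain exacting cardinals is from [ABGL] and is continued in [LP26]. The work here is to absorb the chain into a model of ZFC while keeping control of its ordinal definable sets.

Say that a model satisfies *coding* if for every set of ordinals $a\subseteq\alpha$ there are arbitrarily large ν with the following property: for each $\xi<\alpha$, we have $\xi\in a$ exactly when $2^{\gamma^+}=\gamma^{++}$ for γ the ξ-th inaccessible above ν. This is a variant of the Continuum Coding Axiom of [Rei07]. Set forcing disturbs only boundedly much of the pattern, so such a model is contained in the HOD of each of its set-generic extensions.

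**Claim 1.** *There is a countable iterable Wholeness model satisfying coding.*

Start with an iterable $(W,j)$. The collapse of a countable elementary substructure of $(W,\in,j)$ is a Wholeness model whose direct limit embeds into that of $(W,j)$. So we may assume $W$ is countable.

In $W$, let $\mathbb P_0\subseteq W_{\kappa_0}$ be the reverse Easton $\kappa_0$-iteration which at each inaccessible γ lets the generic choose between $\mathrm{Add}(\gamma^{++},1)$ and $\mathrm{Add}(\gamma^+,(2^\gamma)^{++})$. The first choice makes $2^{\gamma^+}=\gamma^{++}$ true and the second makes it false. The forcing at stage γ is ${\leq}\gamma$-directed closed, and the iteration preserves inaccessibles. Every bounded subset of $\kappa_0$ in the extension appears at a bounded stage, and it is then dense to copy it into the choices at a later block of inaccessibles. So $\mathbb P_0$ forces coding below $\kappa_0$. Let $\mathbb P_n=j^n(\mathbb P_0)$, the corresponding iteration of length $\kappa_n$.

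Following [Ham01], choose $W$-generic filters $G_n\subseteq\mathbb P_n$, each extending the last, with $j[G_n]\subseteq G_{n+1}$. Any $G_1$ extending $G_0$ will do. Suppose $G_n$ is given and $n\geq1$. For $p\in G_n$ we have $j(p)\restriction\kappa_n=j(p\restriction\kappa_{n-1})\in G_n$. The remaining parts of these conditions $j(p)$ form a directed subset of $\mathbb P_{n+1}/G_n$. By amenability this set lies in $W[G_n]$, where it has size at most $\kappa_n$. It therefore has a lower bound, and we choose $G_{n+1}$ below that master condition.

We obtain coherent lifts $j:W[G_n]\to W[G_{n+1}]$. The first of them is the identity on $W_{\kappa_0}[G_0]$, so $W_{\kappa_0}[G_0]\prec W_{\kappa_1}[G_1]$. The later lifts carry this fact upward, making the models $W_{\kappa_n}[G_n]$ an elementary chain. Its union $\tilde W$ satisfies ZFC and coding, and the lifts combine into an elementary $\tilde\jmath:\tilde W\to\tilde W$. This is amenable, since its restriction to $W_{\kappa_n}[G_n]$ is computed from $j\restriction W_{\kappa_n}$ and $G_{n+1}$.

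By induction, each iterate $\tilde\jmath_n$ extends $j_n$. The two direct limits thus have the same ordinals, and $(\tilde W,\tilde\jmath)$ is iterable, however the generics were chosen. This proves Claim 1.

From now on $(W,j)$ is as in Claim 1. Let $M$ be the transitive direct limit, with maps $j_{m,n}$ and $j_{n,\omega}:W\to M$. It is countable and satisfies coding. Since $j_{n,\omega}$ is the identity on $W_{\kappa_n}$, we have
$$\lambda:=j_{0,\omega}(\kappa_0)=\sup_n\kappa_n\qquad\text{and}\qquad V_\lambda^M=W.$$
By (1), the formula $\sigma(j_{n,\omega}(a))=j_{n+1,\omega}(j(a))$ defines an elementary embedding $\sigma:M\to M$. It extends $j$ and fixes everything in the range of $j_{0,\omega}$.

As $\kappa_0$ is extendible in $W$, the usual reflection shows that $\kappa_0$, and hence $\kappa_1$, is a limit of extendibles. Fix $\theta_0\in(\kappa_0,\kappa_1)$ extendible in $W$. Let $U_0\in W$ be the normal measure on $P_{\kappa_0}(\theta_0)$ with seed $s_0=j[\theta_0]$. Write $\theta_n$, $U_n$ and $s_n$ for the images of $\theta_0$, $U_0$ and $s_0$ under $j^n$. Then $s_n=j_n[\theta_n]$ is the seed for $U_n$ via $j_n$, and (1) gives $j_n(U_n)=U_{n+1}$. Put
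$$\theta=j_{0,\omega}(\theta_0),\qquad U=j_{0,\omega}(U_0),\qquad x_n=j_{n+1,\omega}(s_n),\qquad g=\langle x_n\mid n<\omega\rangle .$$
In $M$, the cardinal θ is extendible and $U$ is a normal measure on $P_\lambda(\theta)$.

Let me recall supercompact Prikry forcing for $U$. A *point* is an $x\in P_\lambda(\theta)^M$ with $x\cap\lambda\in\lambda$. Write $x\lhd y$ if $x\subseteq y$ and $\mathrm{ot}(x)<y\cap\lambda$. A condition is a pair $(s,A)$, where the stem $s$ is a finite $\lhd$-increasing sequence of points and $A\in U$. It is strengthened by appending points of $A$ and shrinking $A$. I use three standard facts (see [Git10]).

- Every statement is decided by shrinking $A$ alone. Consequently $V_\lambda$ is preserved.
- A $\lhd$-increasing ω-sequence of points is $M$-generic exactly when each $A\in U$ contains all but finitely many of its terms.
- The union of a generic sequence is θ, which therefore has size λ in the extension.

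For $\lambda\leq\beta<\theta$, the same facts hold for the projection of $U$ to $P_\lambda(\beta)$, and that forcing has size less than θ. Let $g_\beta=\langle x_n\cap\beta\mid n<\omega\rangle$. Let $[g]$ be the set of $\lhd$-increasing ω-sequences of points having some final segment which is also a final segment of $g$. Statements about extensions of $M$ may use a predicate for $M$.

**Claim 2.** *The sequence $g$ is $M$-generic, and σ lifts to an elementary $\sigma:M[g]\to M[g]$ fixing $U$ and $[g]$.*

The set $s_n$ has order type $\theta_n<\kappa_{n+1}$, so $j_{n+1}(s_n)=j_{n+1}[s_n]\subseteq s_{n+1}$. Also $s_n\cap\kappa_{n+1}=\kappa_n$. It follows that $x_n\cap\lambda=\kappa_n$ and $x_n\lhd x_{n+1}$. Any $A\in U$ is $j_{m,\omega}(B)$ for some $m$ and some $B\in U_m$. For $n\geq m$ we have $j_{m,n}(B)\in U_n$, so $s_n\in j_{m,n+1}(B)$, and hence $x_n\in A$. Thus $g$ is generic.

Since $j(s_n)=s_{n+1}$, we have $\sigma(x_n)=x_{n+1}$. Now σ fixes the forcing, and it maps the filter of $g$ into the filter of $g^+=\langle x_{n+1}\mid n<\omega\rangle$. So it lifts with $\sigma(g)=g^+$. As $M[g^+]=M[g]$ and $[g^+]=[g]$, Claim 2 follows.

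By the genericity criterion, each $g_\beta$ is generic for the projected forcing. The models $M[g_\beta]$ increase with β, they all contain $\langle\kappa_n\mid n<\omega\rangle$, and θ is inaccessible in each. Replacing $g$ by another member of $[g]$ changes none of them.

**Claim 3.** *Suppose that a set $Z\subseteq M$ is definable in $M[g]$ from $g_\beta$, $[g]$ and parameters in $M$. Then $Z\in M[g_\beta]$. If the definition does not use $g_\beta$, then $Z\in M$.*

Let $\varphi(z)$ be the defining formula, and let $z$ range over a set in $M$ containing $Z$. For each stem $s$, some condition $(s,A)$ decides $\varphi(z)$. Conditions with the same stem are compatible, so the decision $d(z,s)$ depends only on $z$ and $s$. The function $d$ is in $M$.

Suppose that the stems $s$ and $t$ have the same termwise intersection with β. Choose $A\in U$, lying $\lhd$-above both stems, such that $(s,A)$ and $(t,A)$ both decide $\varphi(z)$. If $s^\frown y$ is generic through $(s,A)$, then $t^\frown y$ is generic through $(t,A)$. These two sequences give the same extension, the same class $[\,\cdot\,]$ and the same projection to β. Hence $d(z,s)=d(z,t)$.

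So $d(z,g\restriction n)$ can be computed from $g_\beta\restriction n$ by a function in $M$. Some condition in the filter of $g$ decides $\varphi(z)$, so the truth value of $\varphi(z)$ is the eventual value of $d(z,g\restriction n)$. This puts $Z$ in $M[g_\beta]$. If $g_\beta$ is not used, the same comparison applies to any two stems, and $Z$ is computed in $M$. This proves Claim 3.

Now I can define the final model. In $M[g]$, for $\lambda\leq\beta<\theta$, let
$$\mathbb Q_\beta=\{\,p\in M[g_\beta]\mid p:\alpha\to2\text{ for some }\alpha\leq\beta\,\},$$
$$\mathbb Q=\bigcup_{\beta}\mathbb Q_\beta,\qquad S=\bigcup_{\beta}V_{\lambda+1}^{M[g_\beta]},$$
and order $\mathbb Q$ by extension. These objects are definable from $[g]$ and $U$. Let $H:\theta\to2$ be $\mathbb Q$-generic over $M[g]$, and then discard $g$, setting
$$K=M[H].$$
By the intermediate model theorem [Jec03, Chapter 15], $K$ is a set-generic extension of $M$, and in particular a model of ZFC. Each of its elements lies in $L[a,H]$ for some set of ordinals $a\in M$.

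Since $\mathbb Q$ is closed under concatenation, every condition occurs as a block of $H$. So $\mathbb Q\subseteq K$, and therefore $S\subseteq K$. Replacing an initial segment of $H$ by another condition of the same length gives another generic and leaves $M[H]$ unchanged. Thus we have *homogeneity*: for $x\in S\cup M$, every statement of the form $M[\dot H]\models\varphi(x)$ is decided by the empty condition.

**Claim 4.** $V_{\lambda+1}^K=S$. *Consequently, $V_\lambda^K=W$ and $(\lambda^+)^K=\theta$.*

It suffices to show that every subset $Z$ of λ in $K$ lies in some $M[g_\beta]$. Indeed, there are then no new bounded subsets of λ, and $M$ has a bijection between λ and $W$. Moreover, every $\beta<\theta$ has size at most λ in $M[g_\beta]$, while θ is a cardinal in all these models.

Say that $Z$ is the δ-th element of $L[a,H]$, where $a\in M$. Let $\psi(\xi)$ be the assertion of the forcing language that ξ belongs to the δ-th element of $L[a,\dot H]$. I will extend an arbitrary $p_0\in\mathbb Q$ to a condition which decides every $\psi(\xi)$ for $\xi<\lambda$, and whose decisions form a set in $S$.

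Fix β. For $p\in\mathbb Q_\beta$ and $\xi<\lambda$, consider the least γ such that some extension of $p$ in $\mathbb Q_\gamma$ decides $\psi(\xi)$. The elements of $\mathbb Q_\beta$ are named by a set in $M$ of fewer than θ names. As a function of the name and ξ, this least γ is definable from $g_\beta$, $[g]$ and parameters in $M$. By Claim 3 the function lies in $M[g_\beta]$, where θ is regular, so it is bounded below θ. Let $h(\beta)<\theta$ be the least ordinal above β and above all its values.

The function $h$ itself is definable from $[g]$ and parameters in $M$. By the second part of Claim 3, $h\in M$. So $M$ contains a continuous increasing sequence $\langle\beta_\xi\mid\xi\leq\lambda\rangle$ below θ with $p_0\in\mathbb Q_{\beta_0}$ and $\beta_{\xi+1}=h(\beta_\xi)$.

Fix in $M$ a well-ordering of $V_\theta^M$, and define conditions $p_\xi\in\mathbb Q_{\beta_\xi}$ by recursion. Given $p_\xi$, take the least name whose value under $g_{\beta_{\xi+1}}$ is an extension of $p_\xi$ in $\mathbb Q_{\beta_{\xi+1}}$ deciding $\psi(\xi)$, and let $p_{\xi+1}$ be that value. At a limit $\eta\leq\lambda$, take the union. The recursion below η consults only projections of $g_{\beta_\eta}$. The union is therefore definable from $g_{\beta_\eta}$, $[g]$ and parameters in $M$, and Claim 3 shows that it belongs to $\mathbb Q_{\beta_\eta}$.

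The condition $p_\lambda$ decides every $\psi(\xi)$. By Claim 3 once more, $\{\xi<\lambda\mid p_\lambda\Vdash\psi(\xi)\}$ lies in $M[g_{\beta_\lambda}]$. Such conditions are dense, so $Z\in S$. This proves Claim 4.

**Claim 5.** $\mathrm{HOD}^K=M$, *and θ is extendible in* $\mathrm{HOD}_x^K$ *for every $x\subseteq\lambda$ in $K$.*

Coding gives $M\subseteq\mathrm{HOD}^K$. Suppose that $x\in M[g_\beta]$, and that a set of ordinals is definable in $K$ from $x$ and ordinals. By homogeneity, it is definable in $M[g]$ from $x$, $[g]$ and parameters in $M$. Since $x$ is definable from $g_\beta$ and a name, Claim 3 puts the set in $M[g_\beta]$. If $x$ is not used, it puts the set in $M$. Thus $\mathrm{HOD}^K=M$ and
$$M\subseteq\mathrm{HOD}^K_x\subseteq M[g_\beta].$$
By the intermediate model theorem, $\mathrm{HOD}^K_x$ is an extension of $M$ by forcing of size less than θ. Small forcing preserves extendibility, and Claim 5 follows.

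It remains to see that λ is exacting in $K$. The next claim verifies the criterion of [ABGL] by the tree method of [ABL] and [ABGL]. I have not lifted σ to $K$, and there is no need to do so.

**Claim 6.** *In $K$, for every nonempty ordinal definable $A\subseteq V_{\lambda+1}$ there are $x,y\in A$ and a nontrivial elementary $e:(V_\lambda,\in,x)\to(V_\lambda,\in,y)$.*

Suppose not, and let $A$ be the least counterexample in the canonical ordering of the ordinal definable sets of $K$. It is definable in $K$ from λ, and it is a subset of $S$ by Claim 4. By homogeneity, $A$ belongs to $M[g]$ and is definable there from $[g]$ and $U$. Hence $\sigma(A)=A$.

Choose $x\in A$ and let $y=\sigma(x)\in A$. Since σ is elementary, fixes $W$ and extends $j$, the map
$$j:(W,\in,x)\to(W,\in,y)$$
is elementary.

Choose β with $x,y\in M[g_\beta]$. In that model, let $T$ be the set of functions $f\in W$ such that $f:W_{\kappa_n}\to W_{\kappa_{n+1}}$ for some $n\geq1$, $f(\kappa_0)=\kappa_1$, and $f$ is a partial elementary map from $(W,\in,x)$ to $(W,\in,y)$. By amenability, the restrictions $j\restriction W_{\kappa_n}$ form an infinite chain of proper extensions in $T$. Well-foundedness is absolute to the transitive model $M[g_\beta]$, so that model contains such a chain as well. Its union $e$ is a nontrivial elementary embedding of $(W,\in,x)$ into $(W,\in,y)$. As a subset of $W$ in $M[g_\beta]$, it belongs to $S$ and hence to $K$. This contradicts the choice of $A$ and proves Claim 6.

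Finally, work in $K$ and fix $\alpha<\lambda<\zeta$. Consider the triples $(E,i,\alpha)$ with $E\subseteq V_\lambda\times V_\lambda$ and $i:V_\lambda\to V_\lambda$ for which there is an elementary $b:(V_\lambda,E)\to(V_\zeta,\in)$ satisfying $b(0)=\lambda$ and $b(i(a))=a$ for all $a\in V_\lambda$. Code each triple by a subset of $V_\lambda$ in the obvious way. The set of codes is ordinal definable, and it is nonempty by the Löwenheim–Skolem theorem, because $|V_\lambda|=\lambda$.

Claim 6 gives two such triples, with witnesses $b$ and $b'$, and a nontrivial elementary $e$ from the first to the second. Let $X=\mathrm{ran}(b)$ and $k=b'\circ e\circ b^{-1}$. Then $V_\lambda\cup\{\lambda\}\subseteq X\prec V_\zeta$, and $k:X\to V_\zeta$ is elementary. It fixes λ and agrees with $e$ on $V_\lambda$. Since $e(\alpha)=\alpha$, the critical point of $e$ lies above α, for otherwise $e\restriction V_{\alpha+2}$ would contradict Kunen's theorem. So λ is exacting in $K$, and with Claims 4 and 5 the Main Theorem is proved. ∎

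Extendibility played no special role. Any property of $\kappa_0$ in the prepared model that is expressible without parameters reflects to some $\theta_0\in(\kappa_0,\kappa_1)$. If the property implies inaccessibility and survives small forcing, then the proof gives it to λ⁺ in every HOD$_x$. For example, λ⁺ can be super-$n$-huge there for every $n$, since the critical point of a Wholeness embedding is [Cor00].

The Main Theorem also locates the strength of the configuration.

**Corollary.** *The theory ZFC + "there is an exacting λ such that λ⁺ is extendible in* HOD$_x$ *for every $x\subseteq\lambda$" lies strictly between I₃ and I₂ in consistency strength.*

**Proof:** An I₂ embedding provides an iterable Wholeness model, and hence a transitive model of the theory. Conversely, an exacting λ is a limit of cardinals η carrying an I₃ embedding $V_\eta\to V_\eta$ [ABGL, Proposition 5.9]. So the theory proves that $V_\lambda$ is a model of ZFC + I₃. ∎

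I close with a consequence for Kunen's theorem. In $K$, the inner model HOD contains all of $V_\lambda$, and the next observation shows that it nevertheless has a Kunen embedding at $\lambda+2$ and at every higher level below λ⁺.

**Theorem.** *Suppose that λ is exacting and λ⁺ is inaccessible in* HOD. *Then for every α with $\lambda<\alpha<\lambda^+$ there is an elementary $e:V_\alpha^{\mathrm{HOD}}\to V_\alpha^{\mathrm{HOD}}$ with critical point below λ.*

**Proof:** Let α be the least counterexample. Choose ζ so that $V_\zeta$ correctly defines α and $V_\alpha^{\mathrm{HOD}}$ from λ, and let $k:X\to V_\zeta$ witness that λ is exacting. Then $V_\alpha^{\mathrm{HOD}}$ belongs to $X$ and is fixed by $k$. It has size λ, because λ⁺ is inaccessible in HOD, and so it is a subset of $X$. The restriction of $k$ to $V_\alpha^{\mathrm{HOD}}$ is an embedding of the required kind, a contradiction. ∎

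These results concern λ and λ⁺ only. They do not decide whether an exacting cardinal can lie above an extendible cardinal, which is the first question of [LP26]. I also do not know whether less than I₀ suffices to make the successor of an exacting cardinal ω-strongly measurable in HOD.
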